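\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{{\mathcal F}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Plane configurations and degenerate equality conditions]{Plane
configurations, independent chord diagrams and a short proof of
Vassiliev's degeneration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\F$ be a space of continuous functions on the line, of dimension less
than $2n-I(n)$, where $I(n)$ is the sum of the binary digits of $n$.
Vassiliev showed that some $n$ independent conditions $f(a_i)=f(b_i)$ become
dependent on $\F$, and gave homological estimates for the set of such systems
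and for the drop of their rank. We give a short self-contained proof of these
results. Its main step is that, after a dilation and a shift, the formula
$(x,y)\mapsto (x,\,x+n^y)$ turns every configuration of $n$ points in the
plane into an independent chord diagram.

We also deduce from the Borsuk--Ulam theorem that degenerate systems exist
whenever $\dim\F\le 2n-2$. This bound is sharp for every $n$.
\end{abstract}

\maketitle

\section{Main results}

Fix an integer $n\ge2$ and a vector space $\F^N\subset C^0(\R,\R)$ of
dimension $N\ge1$. We are interested in the rank on $\F^N$ of a system of
{\em equality conditions}
\begin{equation}\label{cond}
f(a_i)=f(b_i),\qquad i=1,\dots,n,
\end{equation}
that is, in the codimension of its space of solutions. The terminology below
follows \cite{V}. All homology and cohomology groups have coefficients in
$\Z_2$ unless stated otherwise.

\begin{definition}\rm
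A {\em chord} is a pair $(a,b)$ of real numbers with $a<b$; its {\em length}
is $b-a$. An {\em $n$-chord diagram} is a set of $n$ distinct chords
$(a_i,b_i)$. It is {\em independent} if the linear forms
$f\mapsto f(b_i)-f(a_i)$ are linearly independent on the whole of
$C^0(\R,\R)$. An independent diagram is {\em exceptional} for $\F^N$ if the
system (\ref{cond}) has rank less than $n$ on $\F^N$.
\end{definition}

Independence is an open condition, so the independent $n$-chord diagrams form
a $2n$-dimensional manifold, which we denote by $\D_n$.

Regard the chords of a diagram as edges of a graph whose vertices are their
endpoints. A cycle of this graph is called a {\em resonance}. A diagram is
independent exactly when it has no resonances. Indeed, a cycle gives a linear
relation. If there are no cycles, then every non-empty set of chords has an
endpoint belonging to only one of them. A function equal to $1$ at this
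endpoint and to $0$ at the others shows that no relation involves precisely
this set of chords.

\subsection{Exceptional diagrams}

Let $I(n)$ be the sum of the binary digits of $n$. The following is the main
theorem of \cite{V}.

\begin{theorem}[Vassiliev]\label{main}
Let $n\le N<2n-I(n)$. Then every space $\F^N$ has exceptional $n$-chord
diagrams. Moreover, there is a non-zero class in $H_{N-n+1}(\D_n)$ such that
every cycle representing it contains a diagram exceptional for $\F^N$.
\end{theorem}

In this homological sense the set of exceptional diagrams has dimension at
least $3n-N-1$. Theorem \ref{main} is proved in \S\S\ref{smain}--\ref{sclass}.
Its first assertion has a second, still shorter proof, which works in a wider
range.

\begin{theorem}\label{sharp}
If $N\le 2n-2$, then every space $\F^N$ has exceptional $n$-chord diagrams.
\end{theorem}

The span of $x,x^2,\dots,x^{2n-1}$ has no exceptional diagrams
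\cite[Proposition 2]{V}, because up to a constant its elements take arbitrary
values at any $2n$ points. So for every $n$ the least dimension of a space
without exceptional diagrams is $2n-1$. In \cite{V} this was obtained for $n$
a power of $2$.

\subsection{Larger drops of the rank}

\begin{definition}\rm
Let $B(\R^2,n)$ be the space of $n$-point subsets ({\em configurations}) of
the plane. The {\em regular bundle} $\xi_n$ is the vector bundle over it whose
fiber at $X$ consists of all functions $X\to\R$. A chord $(a,b)$ is a point of
the plane, so $\D_n\subset B(\R^2,n)$. We keep the notation $\xi_n$ for the
restrictions of this bundle.
\end{definition}

\begin{theorem}[Vassiliev]\label{drop}
Put $d=|N-n|$, and suppose that for some $r\ge1$ the product of
Stiefel--Whitney classes
\begin{equation}\label{prod}
w_{d+1}(\xi_n)\,w_{d+3}(\xi_n)\cdots w_{d+2r-1}(\xi_n)
\end{equation}
is non-zero in $H^*(B(\R^2,n))$. Then for every $\F^N$ there is an independent
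$n$-chord diagram whose system $(\ref{cond})$ has rank at most $\min(n,N)-r$
on $\F^N$.
\end{theorem}

For $N\ge n$ this is Theorem 2 of \cite{V}, and for $N\le n$ it is Theorem 3
of that paper. Many non-zero products (\ref{prod}) are computed in
\cite[\S6]{V}.

\begin{remark}\rm
The use of the bundle $\xi_n$ for problems of this kind goes back to the work
of Cohen and Handel \cite{CH} on regular embeddings of the plane, and we apply
it in the same way as \cite{CH} and \cite{V}. The difficulty specific to chord
diagrams is that its characteristic classes might vanish once the resonant
diagrams are removed. In \cite[\S5]{V} this is excluded as follows. All
homology classes of $B(\R^2,n)$ are expressed through the cycles of Fuchs
\cite{F}. These cycles are rebuilt from nested squares of variable sizes, and
an induction on approximate resonances shows that the new cycles lie in
$\D_n$. The later paper \cite{V2} quotes the outcome of this construction; I
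know of no other proof.

The new step here is Lemma \ref{key}, which moves the entire configuration
space into $\D_n$ by one formula. It shares with \cite{V} the idea of
destroying resonances by a separation of scales, but it needs no induction and
no information on the homology of $B(\R^2,n)$. The space of equivalence
classes of diagrams and its embedding in a Grassmannian, used in \cite{V}, are
not needed either.
\end{remark}

\begin{remark}\rm
The Borsuk--Ulam argument for Theorem \ref{sharp} is the familiar one from the
Hobby--Rice theorem \cite{HR,P} and the bisection of necklaces \cite{AW}; for
increments of continuous functions see \cite[\S2]{A}. The resulting relation
(\ref{half}) is a form of a lemma of Burago \cite{B}. Only its application to
equality conditions appears to be new. For $2n-I(n)\le N\le 2n-2$ we do not
claim the homological assertion of Theorem \ref{main}: the class
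$w_{N-n+1}(\xi_n)$ on which its proof depends is then zero, see \cite{F}.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{smain}

We use two lemmas, which are proved in the next two sections.

\begin{lemma}\label{key}
There is a continuous map $s:B(\R^2,n)\to\D_n$ such that
$s^*\xi_n\cong\xi_n$.
\end{lemma}

\begin{lemma}[see \cite{F,CH}]\label{class}
In the ring $H^*(B(\R^2,n))$ we have

{\rm (a)} $w(\xi_n)^2=1$; equivalently, $w_k(\xi_n)^2=0$ for all $k>0$;

{\rm (b)} $w_k(\xi_n)\ne0$ for $0\le k\le n-I(n)$.
\end{lemma}

Put $k=N-n+1$, so that $1\le k\le n-I(n)$. By Lemma \ref{class}(b) there is a
class $\alpha\in H_k(B(\R^2,n))$ on which $w_k(\xi_n)$ takes the value $1$. By
Lemma \ref{key}, $w_k(\xi_n)$ also takes the value $1$ on
$s_*\alpha\in H_k(\D_n)$. In particular $s_*\alpha\neq0$.

Consider the morphism of vector bundles over $\D_n$
\begin{equation}\label{ev}
\ev:\D_n\times\F^N\longrightarrow\xi_n ,
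\end{equation}
which over a diagram $\Gamma$ takes $f$ to the function
$(a,b)\mapsto f(b)-f(a)$ on the set of chords of $\Gamma$. Its rank at
$\Gamma$ is the rank of the system (\ref{cond}) on $\F^N$. Thus it is
surjective over the open set $U$ of non-exceptional diagrams, and its kernel
there is a vector bundle $K$ of rank $N-n=k-1$. Since $K\oplus\xi_n$ is
trivial, Lemma \ref{class}(a) gives
\[
w(K)=w(\xi_n)^{-1}=w(\xi_n)\qquad\mbox{on } U .
\]
Hence $w_k(\xi_n)=w_k(K)=0$ on $U$, and no cycle representing $s_*\alpha$ can
lie in $U$. This proves both assertions of the theorem. \hfill$\diamond$

\section{Proof of Lemma \ref{key}}\label{skey}

Given a configuration $X\in B(\R^2,n)$, dilate it from the origin so that the
least distance between its points becomes equal to $2$. Then shift it
vertically so that its highest point has ordinate $-1$. Finally, replace each
point $(x,y)$ of the resulting configuration by the chord
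\[
(x,\ x+n^y).
\]
Distinct points give distinct chords, so we get an $n$-chord diagram $s(X)$.
All three steps depend continuously on $X$. The bijection between the points
of $X$ and the chords of $s(X)$ identifies $s^*\xi_n$ with $\xi_n$.

Suppose that $s(X)$ has a resonance. Let its longest chord come from the point
$(x,y)$, and the longest of its remaining chords from the point $(x',y')$. The
ends of the first chord are joined by a chain of at most $n-1$ chords, each of
length at most $n^{y'}$. Therefore
\[
n^{y'}\le n^y\le(n-1)\,n^{y'}<n^{y'+1},
\]
which gives $|y-y'|<1$. Also, the resonance is connected and consists of at
most $n$ chords of length at most $1/n$, so $|x-x'|\le1$. Thus the distinct
points $(x,y)$ and $(x',y')$ are at distance less than $2$, a contradiction.
So $s(X)\in\D_n$. \hfill$\diamond$

\begin{remark}\rm
The composition of $s$ with the inclusion $\D_n\subset B(\R^2,n)$ is homotopic
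to the identity. Indeed, the dilation and the shift can be undone
continuously, and the maps $(x,y)\mapsto(x,\,(1-t)y+t(x+n^y))$, $0\le t\le1$,
are injective. So the cohomology of $B(\R^2,n)$ with any coefficients is a
direct summand of that of $\D_n$. This strengthens the injectivity modulo $2$
proved in \cite[\S5]{V}.
\end{remark}

\section{Proof of Lemma \ref{class}}\label{sclass}

This lemma is classical, and we include a proof for completeness. Identify
$\R^2$ with $\C$.

(a) The fiber of $\xi_n\oplus\xi_n$ at $X$ is the space of functions $X\to\C$.
By Lagrange interpolation it is identified with the space of complex
polynomials of degree less than $n$. So this bundle is trivial, and
$1=w(\xi_n)^2=\sum_k w_k(\xi_n)^2$.

(b) We count the zeros of a section on the cycles from \cite[\S8]{F}. Let
$M_0$ consist of the single configuration $\{0\}$, and let $M_{j+1}$ consist
of all configurations
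\[
\Bigl(u+\tfrac13X\Bigr)\cup\Bigl(-u+\tfrac13Y\Bigr),
\qquad |u|=1,\quad X,Y\in M_j .
\]
By induction, each configuration in $M_j$ has $2^j$ points, lies in the disc
$|z|<3/2$, and has center of mass $0$. The two halves above lie in the open
discs of radius $1/2$ about their centers of mass $\pm u$, so they are
determined by their union. Hence $M_{j+1}$ is the quotient of
$S^1\times M_j\times M_j$ by the free involution $(u,X,Y)\mapsto(-u,Y,X)$. It
follows that $M_j$ is a closed smooth manifold of dimension $2^j-1$.

Over $M_j$ the bundle $\xi_{2^j}$ is the sum of the trivial line bundle of
constants and the bundle $\eta_j$ of functions with mean value zero. The
function $\operatorname{Re}z$ defines a section $\sigma_j$ of $\eta_j$. We
claim that $\sigma_j$ has exactly one zero and is transversal to the zero
section. For $j=0$ this is trivial. A function with mean zero on a
configuration from $M_{j+1}$ is specified by its mean on the first half and by
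its deviations from the mean on each half. So over $S^1\times M_j\times M_j$
the bundle $\eta_{j+1}$ becomes $\R\oplus\eta_j\oplus\eta_j$, and
$\sigma_{j+1}$ becomes
\[
\bigl(\operatorname{Re}u,\ \tfrac13\sigma_j(X),\ \tfrac13\sigma_j(Y)\bigr).
\]
By induction this section has exactly two zeros, both transversal. The
involution interchanges them, which proves the claim.

Now let $0\le k\le n-I(n)$. Starting from the binary expansion of $n$ and
repeatedly splitting a summand in half, write $n=2^{j_1}+\dots+2^{j_{n-k}}$.
The closed manifold $M=M_{j_1}\times\dots\times M_{j_{n-k}}$ has dimension
$k$. Map it to $B(\C,n)$ by shifting the $t$-th configuration by $3t$ and
taking the union. The pullback of $\xi_n$ is the sum of a trivial bundle and
the bundle $\eta_{j_1}\times\dots\times\eta_{j_{n-k}}$ of rank $k$. The latter
has a transversal section with exactly one zero, so $w_k(\xi_n)$ takes the
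value $1$ on $M$. \hfill$\diamond$

\section{Proof of Theorem \ref{sharp}}

Let $\gamma:\R\to\R^N$ be the curve whose coordinates form a basis of $\F^N$.
A point $v$ of the unit sphere $S^{2n-2}\subset\R^{2n-1}$ defines a partition
of $[0,1]$ by the points $t_0=0$ and $t_i=v_1^2+\dots+v_i^2$. Put
\[
\Phi(v)=\sum_{i=1}^{2n-1}\operatorname{sign}(v_i)\,
\bigl(\gamma(t_i)-\gamma(t_{i-1})\bigr).
\]
The map $\Phi:S^{2n-2}\to\R^N$ is odd. It is continuous, since the $i$-th
summand tends to zero together with $v_i$. As $N\le 2n-2$, the Borsuk--Ulam
theorem gives a point $v$ with $\Phi(v)=0$.

Replacing $v$ by $-v$ if necessary, assume that $v$ has at least as many
positive coordinates as negative ones. Then some coordinate is positive, and
the set $J=\{i: v_i<0\}$ has at most $n-1$ elements. The equation $\Phi(v)=0$
can be written as
\begin{equation}\label{half}
\gamma(1)-\gamma(0)=2\sum_{i\in J}\bigl(\gamma(t_i)-\gamma(t_{i-1})\bigr).
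\end{equation}
So the conditions given by the chords $(0,1)$ and $(t_{i-1},t_i)$, $i\in J$,
are dependent on $\F^N$.

The segments $[t_{i-1},t_i]$, $i\in J$, have disjoint interiors and do not
cover $[0,1]$. In a resonance, however, every chord is covered as a segment by
the others. Hence our $|J|+1$ chords are distinct and have no resonance.
Adding $n-1-|J|$ pairwise disjoint chords to the right of the point $1$, we
obtain an exceptional $n$-chord diagram. \hfill$\diamond$

\section{Proof of Theorem \ref{drop}}

As in \cite{V}, we need a standard consequence of the Thom--Porteous formula
(see \cite[\S14.4]{Fu} for the complex case). Here is a direct proof for
continuous morphisms of real bundles.

\begin{lemma}\label{TP}
Let $E$ and $E'$ be real vector bundles of ranks $e\ge1$ and $e+d\ge e$ over a
manifold $U$, and let $c_k$ be the component of degree $k$ of
$w(E')w(E)^{-1}$. If there is a morphism $\varphi:E\to E'$ whose kernel has
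dimension less than $r$ at every point, then
$\det(c_{d+i+j-1})_{i,j=1}^r=0$.
\end{lemma}

\noindent{\it Proof.}
Let $L$ be the tautological line bundle over the projectivization $P(E)$, and
put $x=w_1(L)$. By the projective bundle theorem, $H^*(P(E))$ is a free
$H^*(U)$-module with basis $1,x,\dots,x^{e-1}$, and
$\sum_l w_l(E)x^{e-l}=0$. Let $p$ be the operation of taking the coefficient
of $x^{e-1}$ in this basis. The last relation shows that $p(x^{e-1+m})$ is the
component of degree $m$ of $w(E)^{-1}$. The top Stiefel--Whitney class of
$\Hom(L,E')$ is $g(x)=\sum_l w_l(E')x^{e+d-l}$, and therefore
\begin{equation}\label{push}
p\bigl(x^m g(x)\bigr)=c_{d+m+1},\qquad m\ge0 .
\end{equation}

Now take the fiber product over $U$ of $r$ copies of $P(E)$, with tautological
bundles $L_i$ and classes $x_i=w_1(L_i)$. The morphism $\varphi$ and a
Euclidean structure on $E$ define a section of the bundle
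\[
\bigoplus_{i}\Hom(L_i,E')\ \oplus\ \bigoplus_{i<j}\Hom(L_i\otimes L_j,\R).
\]
A zero of this section would be a collection of $r$ pairwise orthogonal lines
in the kernel of $\varphi$. So there are no zeros, and the top class
$\prod_i g(x_i)\prod_{i<j}(x_i+x_j)$ vanishes. Multiplying it by
$\prod_i x_i^{i-1}$ and using the Vandermonde formula, we get
\[
\det\bigl(x_i^{\,i+j-2}g(x_i)\bigr)_{i,j=1}^r=0 .
\]
The $i$-th row involves only $x_i$. Apply $p$ in each of the $r$ variables and
use (\ref{push}). \hfill$\diamond$
\medskip

Suppose that Theorem \ref{drop} fails for some $\F^N$, so that the morphism
(\ref{ev}) has rank greater than $\min(n,N)-r$ everywhere on $\D_n$. Apply
Lemma \ref{TP} to this morphism if $N\le n$, and to its transpose if $N>n$.
Since $w(\xi_n)^{-1}=w(\xi_n)$, in both cases we obtain
\[
\det\bigl(w_{d+i+j-1}(\xi_n)\bigr)_{i,j=1}^r=0
\]
in $H^*(\D_n)$. By Lemma \ref{key} the same equality holds in
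$H^*(B(\R^2,n))$.

We evaluate this determinant as in \cite[\S3]{V}. The matrix is symmetric, so
the terms corresponding to two distinct mutually inverse permutations cancel.
The term of a non-trivial involution contains a square, which is zero by Lemma
\ref{class}(a). Only the product of the diagonal entries remains. This is the
class (\ref{prod}), which was assumed to be non-zero, a contradiction.
\hfill$\diamond$

\end{document}
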